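\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem*{TA}{Theorem A}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}
\makeatletter\let\c@equation\c@subsection\makeatother

\newcommand{\G}{\mathcal{G}}
\newcommand{\Pa}{$\Pi$-algebra}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\epic}{\twoheadrightarrow}
\newcommand{\X}{\mathbf{X}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Ad}{A_{\bullet}}
\newcommand{\Rd}{R_{\bullet}}
\newcommand{\Yd}{Y_{\bullet}}
\newcommand{\Wd}{\W_{\bullet}}

\begin{document}

\title[Realizing simplicial resolutions]{Realizing simplicial resolutions by spheres:\\ a short proof}
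\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Blanc's theorem that any free simplicial resolution of the homotopy \Pa\ of a space comes from a CW resolution by wedges of spheres, and of the corresponding theorem for maps.
\end{abstract}

\maketitle

\section{Introduction}

An augmented simplicial space $\Wd\to\X$ is a \emph{resolution by spheres} when all the $\W_{n}$ have the homotopy type of wedges of spheres and $\pis\Wd$ is a free simplicial resolution of the \Pa\ $\pis\X$ (see \S\ref{dres}). Stover \cite{St} constructed such resolutions functorially. For calculations, however, one wants to choose a small algebraic resolution first and realize it afterwards. Blanc proved that this is always possible \cite[Theorem A and Theorem 3.20]{B}:

\begin{TA}
Let $\X$ be a pointed connected space and $\Ad\to\pis\X$ any free simplicial resolution. Then there is a resolution by spheres $\Wd\to\X$ with $\pis\Wd\cong\Ad$ over $\pis\X$. In the category of simplicial groups, the realization can be taken to be a CW resolution.
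\end{TA}

The problem is to represent a homotopy class whose faces vanish by a map whose faces are strictly trivial, in such a way that the same can be done in the next dimension. In \cite{B} this is achieved by embedding $\Ad$ in the homotopy groups of an enlarged Stover resolution, and building the realization together with a map into that resolution. A version for other model categories is in \cite{BAI}. Blanc, Johnson and Turner later gave a different proof \cite[Theorem 2.29]{BJT}, dual to that of \cite[Theorem 2.33]{BS}. It constructs a sequence of approximations, each obtained from the last by an inner induction which disposes of a series of Toda bracket obstructions.

We show here that the problem can be avoided. If each attaching map is taken to be a fibration onto the cycles of the \emph{augmented} object $\Rd$ under construction, then
\[
\pis Z_{n}\Rd\ \cong\ Z_{n}\pis\Rd
\]
by the long exact homotopy sequence (Proposition \ref{pkey}). The next algebraic attaching map can therefore be realized as it stands. No auxiliary resolution is needed, and there are no obstructions to examine. The theorem on maps, \cite[Theorem 3.24]{B}, follows from the same isomorphism.

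The model for this argument is the classical realization of projective resolutions in stable homotopy theory, by taking successive fibers of maps which are surjective on homotopy (see \cite{A} and \cite[IV, \S 5]{EKMM}). The use of CW bases in simplicial groups is taken from \cite{B} and goes back to Kan \cite{K}. No result of \cite{B,BAI,BJT,BS} is assumed. We do not revisit the application to loop spaces in \cite{B}, or the additional structure which \cite{BJT} builds in order to define higher operations.

\subsection{Notation and conventions}\label{snac}
Groups are written multiplicatively, and $1$ also denotes a trivial homomorphism. Let $\G$ be the category of simplicial groups, with its usual model structure, in which all objects are fibrant \cite[II, \S 3]{Q}. Kan's loop group functor $G$ and the classifying space functor $\bar{W}$ form a Quillen equivalence between reduced simplicial sets and $\G$ \cite[Ch.~V]{GJ}. The sphere $S^{k}$ ($k\geq 1$) corresponds to the \emph{$\G$-sphere}, the free simplicial group on the pointed simplicial set $S^{k-1}$. For $X\in\G$ we write $\pi_{k}X$ for $\pi_{k}\bar{W}X$ ($k\geq 1$); this is the $(k-1)$-st homotopy group of the underlying simplicial set.

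\subsection{Organization}
Section \ref{cso} compares cycles with homotopy groups and recalls CW objects. Section \ref{cpar} proves Theorem A (Theorem \ref{tone} and \S\ref{sspaces}) and its analogue for maps (Theorem \ref{ttwo}).

\section{Simplicial objects}\label{cso}

All our simplicial objects $\Yd$ are augmented. We regard the augmentation as a face map $d_{0}:Y_{0}\to Y_{-1}$, so that $d_{i}d_{j}=d_{j-1}d_{i}$ ($i<j$) holds on $Y_{1}$ as well. An \emph{$N$-truncated} object is one defined only in dimensions $-1,\dotsc,N$.

\subsection{Fibrations of simplicial groups}\label{sfib}
We need two standard facts about a map $p:E\to B$ in $\G$.
\begin{enumerate}
\item[(F1)] If some composite $p\circ i$ is a fibration, then so is $p$. Indeed, the fibrations of $\G$ are the maps which are surjective on Moore complexes in positive degrees \cite[II, \S 3, Prop.~1]{Q}. In particular, a map with a section is a fibration.
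\item[(F2)] If $p$ is a fibration and $\pis p$ is onto, then the inclusion $\Ker p\to E$ induces an isomorphism $\pis\Ker p\cong\Ker\pis p$. This follows from the long exact homotopy sequence.
\end{enumerate}

\begin{defn}\label{dmoore}
Let $\Yd$ be a simplicial object in (graded) groups or in $\G$. Its \emph{Moore filtration} (compare \cite[\S 17]{M}) is
\[
K_{n}^{j}\Yd:=\bigcap_{j\leq i\leq n}\Ker(d_{i}:Y_{n}\to Y_{n-1})
\qquad(n\geq -1,\ \ 0\leq j\leq n+1).
\]
Thus $K_{n}^{n+1}\Yd=Y_{n}$. The \emph{chains} are $C_{n}\Yd:=K_{n}^{1}\Yd$ and the \emph{cycles} are $Z_{n}\Yd:=K_{n}^{0}\Yd$. Note that $Z_{-1}\Yd=Y_{-1}$, and that $Z_{0}\Yd$ is the kernel of the augmentation.
\end{defn}

Since $d_{i}d_{j}=d_{j}d_{i+1}$ for $i\geq j$, the face $d_{j}$ restricts, for $0\leq j\leq n$, to a map
\begin{equation}\label{eface}
d_{j}:K_{n}^{j+1}\Yd\longrightarrow K_{n-1}^{j}\Yd
\qquad\text{with kernel }K_{n}^{j}\Yd .
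\end{equation}
For $j=0$ this is $d_{0}:C_{n}\Yd\to Z_{n-1}\Yd$. For $j\geq 1$ it has the section $s_{j-1}$, because $d_{j}s_{j-1}=\mathrm{id}$ and $d_{i}s_{j-1}=s_{j-1}d_{i-1}$ for $i>j$.

\begin{prop}\label{pkey}
Let $\Rd$ be an $N$-truncated simplicial object in $\G$. Suppose that, for $0\leq n\leq N$,
\begin{enumerate}
\item[(a)] $d_{0}:C_{n}\Rd\to Z_{n-1}\Rd$ is a fibration, and
\item[(b)] $d_{0}:C_{n}\pis\Rd\to Z_{n-1}\pis\Rd$ is onto.
\end{enumerate}
Then for all $n\leq N$ and all $j$, the inclusion $K_{n}^{j}\Rd\to R_{n}$ induces an isomorphism $\pis K_{n}^{j}\Rd\cong K_{n}^{j}\pis\Rd$. In particular, $\pis$ commutes with $C_{n}$ and with $Z_{n}$.
\end{prop}

\begin{proof}
We argue by induction on $n$, and for fixed $n$ by descending induction on $j$. There is nothing to prove when $j=n+1$, which includes the case $n=-1$. For $0\leq j\leq n$, the induction hypothesis says that $\pis$ takes the map \eqref{eface} for $\Rd$ to the map \eqref{eface} for $\pis\Rd$. The first of these is a fibration and the second is onto: for $j\geq 1$ because they have sections, and for $j=0$ by (a) and (b). Now apply (F2).
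\end{proof}

\begin{remark}
The statement on chains is proved for Reedy fibrant objects in \cite[Prop.~2.11]{B}. The statement on cycles fails in that setting, for the following reason. There $R_{1}\to R_{0}\times R_{0}$ is made into a fibration, so that $C_{1}\Rd$ fibers over all of $R_{0}$. If $\pis\Rd$ resolves $\pis X$, the long exact sequence then gives
\[
1\to\pi_{k+1}X\to\pi_{k}Z_{1}\Rd\to Z_{1}\pi_{k}\Rd\to 1 .
\]
Lifting an algebraic attaching map to the cycles thus involves a choice, which \cite{B} controls by means of the Stover resolution. In (a) we ask only that $C_{1}\Rd$ fiber over the kernel of the augmentation, and the extra term does not appear.
\end{remark}

\begin{defn}\label{dcw}
Let $\Yd$ be a (possibly truncated) simplicial object in a pointed category with limits and colimits. For $\sigma:[n]\to[m]$, write $\sigma^{\ast}:Y_{m}\to Y_{n}$ for the induced map. A \emph{CW basis} for $\Yd$ consists of maps $\bar{Y}_{n}\to C_{n}\Yd$ ($n\geq 0$) such that the iterated degeneracies $\sigma^{\ast}$ induce isomorphisms
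\begin{equation}\label{ecw}
\coprod_{\sigma:[n]\epic[m]}\bar{Y}_{m}\ \cong\ Y_{n}\qquad(n\geq 0).
\end{equation}
We then call $\Yd$ a \emph{CW object}, with \emph{attaching maps} $d_{0}:\bar{Y}_{n}\to Z_{n-1}\Yd$. The summands with $m<n$ make up the latching object $L_{n}\Yd$, so \eqref{ecw} is the condition $Y_{n}\cong L_{n}\Yd\amalg\bar{Y}_{n}$ used in \cite{B}.
\end{defn}

\subsection{Attaching a basis object}\label{sattach}
An $(n-1)$-truncated CW object $\Yd$ and a map $a:\bar{Y}_{n}\to Z_{n-1}\Yd$ determine a unique $n$-truncated CW object extending $\Yd$ with attaching map $a$. Namely, $Y_{n}$ and the degeneracies into it are given by \eqref{ecw}. The faces on $\bar{Y}_{n}$ are $(a,1,\dotsc,1)$. On a summand with $m<n$, the face $d_{i}$ is the restriction of the simplicial operator $d_{i}\sigma^{\ast}:Y_{m}\to Y_{n-1}$, which is already part of the truncated object.

This is an instance of the usual description of an extension by one dimension as a factorization $L_{n}\Yd\to Y_{n}\to M_{n}\Yd$ of the canonical map \cite[\S 15.2]{H}, applied to objects over $Y_{-1}$. Here $M_{n}\Yd$ is the object of tuples $(y_{0},\dotsc,y_{n})$ in $Y_{n-1}$ with $d_{i}y_{j}=d_{j-1}y_{i}$ for $i<j$. The map $(a,1,\dotsc,1)$ lands in it because $a$ lands in the cycles.

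\section{$\Pi$-algebras and resolutions}\label{cpar}

\begin{defn}
A \emph{\Pa} is a contravariant functor from the homotopy category of finite wedges of spheres $S^{k}$ ($k\geq 1$) to pointed sets which takes wedges to products (see \cite[\S 4]{St}). It is thus a positively graded group with further operations, the basic example being $\pis\X$. Kernels are formed degreewise. The \emph{free} \Pa\ on a graded set $T$ is $\pis\bigvee_{t\in T}S^{|t|}$.
\end{defn}

\subsection{Wedges of spheres}
Call $V\in\G$ \emph{spherical} if it is cofibrant and homotopy equivalent to a (possibly empty) coproduct of $\G$-spheres. The description of free \Pa s has three immediate consequences.
\begin{enumerate}
\item[(S1)] A coproduct of spherical objects is spherical, and $\pis$ preserves such coproducts.
\item[(S2)] For $V$ spherical and $Y\in\G$, the map $[V,Y]\to\Hom(\pis V,\pis Y)$ is bijective. Indeed, both sides are $\prod_{t\in T}\pi_{|t|}Y$, where $T$ indexes the spheres.
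\item[(S3)] Any morphism from a free \Pa\ to $\pis Y$ is induced by a fibration $V\to Y$ with $V$ spherical. To see this, realize it on a coproduct of $\G$-spheres, and factor the resulting map as a trivial cofibration followed by a fibration.
\end{enumerate}

\begin{defn}\label{dres}
A simplicial \Pa\ $\Ad$ is \emph{free} if the $A_{n}$ ($n\geq 0$) have free generating sets $T^{n}$ with $s_{j}T^{n}\subseteq T^{n+1}$ for all $j$. It is a \emph{free simplicial resolution} of $A_{-1}$ if, in each degree, the augmentation is moreover a weak equivalence to the constant simplicial group. Since the Moore complex computes the homotopy groups of a simplicial group, the latter condition says that
\begin{equation}\label{eacyc}
d_{0}:C_{n}\Ad\to Z_{n-1}\Ad\quad\text{is onto for all }n\geq 0 .
\end{equation}
A \emph{CW resolution} of $X\in\G$ is a CW object $\Rd$ in $\G$, with $R_{-1}=X$ and all $\bar{R}_{n}$ spherical, such that $\pis\Rd$ is a free simplicial resolution of $\pis X$.
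\end{defn}

The following change of basis is \cite[Prop.~3.19]{B}, after \cite{K}. We use the same substitution, but write down its inverse instead of appealing to the Hurewicz theorem.

\begin{lemma}\label{lbasis}
A free simplicial \Pa\ $\Ad$ admits a CW basis consisting of free \Pa s.
\end{lemma}

\begin{proof}
Let $U^{n}:=T^{n}\setminus\bigcup_{j}s_{j}T^{n-1}$, with $U^{0}:=T^{0}$. The elements of $U^{n}$ are nondegenerate, since the endomorphism of $A_{n}$ which fixes them and kills the other generators is trivial on each $s_{j}A_{n-1}$. By the Eilenberg--Zilber lemma, a simplex can be written in exactly one way as $\sigma^{\ast}u$ with $\sigma$ surjective and $u$ nondegenerate. Hence:
\begin{enumerate}
\item[($\ast$)] for each $n\geq 0$, the family of all $\sigma^{\ast}u$, for $\sigma:[n]\epic[m]$ and $u\in U^{m}$, freely generates $A_{n}$.
\end{enumerate}
It suffices to move $U^{m}$ into $C_{m}\Ad$ while preserving ($\ast$), for $m=1,2,\dotsc$ in turn; the basis of $A_{n}$ is affected only by the first $n$ steps.

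Given $u\in U^{m}$, put $u_{m+1}:=u$ and $u_{j}:=u_{j+1}\cdot(s_{j-1}d_{j}u_{j+1})^{-1}$ for $j=m,\dotsc,1$. As $s_{j-1}$ is a section of \eqref{eface}, we have $u_{j}\in K_{m}^{j}\Ad$. Thus $u_{1}=u\cdot w_{u}$ lies in $C_{m}\Ad$, where $w_{u}$ is a product of degenerate elements. Consider the endomorphism of $A_{n}$ which sends $\sigma^{\ast}u$ to $\sigma^{\ast}u\cdot\sigma^{\ast}w_{u}$ for all $u\in U^{m}$ and $\sigma:[n]\epic[m]$, and fixes the other generators. Each $\sigma^{\ast}w_{u}$ involves only generators coming from $U^{0},\dotsc,U^{m-1}$, so this endomorphism has the inverse $\sigma^{\ast}u\mapsto\sigma^{\ast}u\cdot(\sigma^{\ast}w_{u})^{-1}$. We may therefore replace each $u$ by $u_{1}$.
\end{proof}

\begin{thm}\label{tone}
Let $X\in\G$, and let $\Ad$ be a free simplicial resolution of $\pis X$. Then $X$ has a CW resolution $\Rd$ with $\pis\Rd\cong\Ad$ over $\pis X$, in which every $d_{0}:C_{n}\Rd\to Z_{n-1}\Rd$ is a fibration.
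\end{thm}

\begin{proof}
Choose any free CW basis $(\bar{A}_{n})_{n\geq 0}$ for $\Ad$ (Lemma \ref{lbasis}), and set $R_{-1}:=X$. Let $n\geq 0$, and suppose that $\Rd$ has been constructed through dimension $n-1$, with spherical basis objects, with $\pis\Rd$ identified with $\Ad$, and with the stated fibration property.

By \eqref{eacyc}, Proposition \ref{pkey} applies and gives $\pis Z_{n-1}\Rd=Z_{n-1}\Ad$. So by (S3), the attaching map $\bar{A}_{n}\to Z_{n-1}\Ad$ is induced by a fibration
\[
a_{n}:\bar{R}_{n}\longrightarrow Z_{n-1}\Rd
\]
with $\bar{R}_{n}$ spherical. Extend $\Rd$ to dimension $n$ by attaching $\bar{R}_{n}$ along $a_{n}$.

By (S1), $R_{n}$ is spherical, and $\pis\Rd$ is obtained from the $(n-1)$-truncation of $\Ad$ by attaching $\bar{A}_{n}$ along its given attaching map. The uniqueness in \S\ref{sattach} thus identifies $\pis\Rd$ with $\Ad$ through dimension $n$. Finally, $a_{n}$ factors as $\bar{R}_{n}\to C_{n}\Rd\xrightarrow{d_{0}}Z_{n-1}\Rd$, so $d_{0}$ is a fibration by (F1).
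\end{proof}

\subsection{Proof of Theorem A}\label{sspaces}
It remains only to pass from $\G$ to spaces. Let $S$ be the reduced singular complex of $\X$, and $X:=GS$. The unit $S\to\bar{W}X$ is a weak equivalence of Kan complexes, so it has a pointed homotopy inverse. Realizing this inverse and composing with $|S|\to\X$ gives a weak equivalence $e:|\bar{W}X|\to\X$, by which we identify $\pis X$ with $\pis\X$. Take $\Rd$ as in Theorem \ref{tone}, and set $\W_{n}:=|\bar{W}R_{n}|$, with augmentation $\W_{0}\to|\bar{W}X|\xrightarrow{e}\X$. Then $\pis\Wd=\pis\Rd\cong\Ad$ over $\pis\X$. Each $\W_{n}$ is a CW complex weakly equivalent, and hence homotopy equivalent, to a wedge of spheres. \qed

\medskip
The same realizations serve for morphisms:

\begin{thm}\label{ttwo}
Let $\Rd\to X$ and $R'_{\bullet}\to X'$ be realizations, as in Theorem \ref{tone}, of free simplicial resolutions $\Ad$ and $A'_{\bullet}$. For any $g:X\to X'$ in $\G$ and any morphism $\varphi:\Ad\to A'_{\bullet}$ over $\pis g$, there is a simplicial map $f:\Rd\to R'_{\bullet}$ over $g$ with $\pis f=\varphi$.
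\end{thm}

\begin{proof}
Set $f_{-1}:=g$, and suppose that $f$ is defined through dimension $n-1$. Proposition \ref{pkey} gives $\pis C_{n}R'_{\bullet}=C_{n}A'_{\bullet}$ and $\pis Z_{n-1}R'_{\bullet}=Z_{n-1}A'_{\bullet}$. By (S2), the restriction $\bar{A}_{n}\to C_{n}A'_{\bullet}$ of $\varphi_{n}$ is induced by some $h:\bar{R}_{n}\to C_{n}R'_{\bullet}$. The two maps
\[
d_{0}h,\ f_{n-1}a_{n}:\ \bar{R}_{n}\longrightarrow Z_{n-1}R'_{\bullet}
\]
agree on $\pis$, because $d_{0}\varphi_{n}=\varphi_{n-1}d_{0}$, so they are homotopic by (S2). Since $\bar{R}_{n}$ is cofibrant and $d_{0}:C_{n}R'_{\bullet}\to Z_{n-1}R'_{\bullet}$ is a fibration, we can lift the homotopy and so assume that $d_{0}h=f_{n-1}a_{n}$.

Define $f_{n}$ on the summands \eqref{ecw} of $R_{n}$ to be $h$ on $\bar{R}_{n}$, and $\sigma^{\ast}f_{m}$ on the copy of $\bar{R}_{m}$ indexed by $\sigma$ when $m<n$. Then $f_{n}$ induces $\varphi_{n}$ on each summand, and it commutes with the faces and degeneracies by their description in \S\ref{sattach}.
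\end{proof}

\end{document}
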